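\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{color}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\M}{{\sf M}}
\newcommand{\NN}{{\sf N}}
\newcommand{\W}{{\sf W}}
\newcommand{\LL}{{\sf L}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\step}[2]{\par\noindent{\color{blue}\textsc{Step #1:} #2}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
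\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the decomposition of integral metric currents]
{A short proof of the decomposition of integral metric currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bonicatto, Del Nin and Pasqualetto that every integral current in a complete metric space is a sum of indecomposable ones, with additive normal mass. The classical Sobolev inequality in \(\R^k\) replaces the isoperimetric inequality in Banach spaces, and no compactness theorem for currents is needed. The same estimate leads to a direct proof that indecomposable \(1\)-currents are given by injective curves or loops.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The integral currents of Federer and Fleming \cite{FF} are generalised oriented surfaces, and since the work of Ambrosio and Kirchheim \cite{AK} they are available in every complete metric space. The role of connected surfaces is played by the \emph{indecomposable} currents, which cannot be split in two without increasing the normal mass \(\NN(T)=\M(T)+\M(\partial T)\). Bonicatto, Del Nin and Pasqualetto \cite{BDP} proved the following two results in complete metric spaces; the Euclidean statements go back to Federer \cite[4.2.25]{federer}.
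\begin{itemize}
\item[\((\rm i)\)] Any integral \(k\)-current \(T\) is a finite or countable sum of indecomposable currents \(T_i\) such that \(\NN(T)=\sum_i\NN(T_i)\).
\item[\((\rm ii)\)] A non-zero integral \(1\)-current is indecomposable if and only if it is induced by an injective Lipschitz curve or loop.
\end{itemize}
The earlier paper \cite[Appendix A]{portegies} by Portegies also records a decomposition into indecomposable pieces, and writes integral \(1\)-currents as sums of curves by finite-dimensional approximation.

Statement \((\rm i)\) is the main theorem of \cite{BDP}, where it is proved twice. Both proofs embed the space into a Banach space and use Wenger's isoperimetric inequality \cite{wenger1} to bound the flat norm by a multiple of \(\NN^{1+1/k}\). Both then solve an extremal problem among all decompositions of \(T\), by means of the compactness and closure theorems of \cite{AK}. The first proof, modelled on \cite{ACMM}, also needs the equivalence of weak and flat convergence \cite{wenger2}. The most economical approach we know of is due to Goldman and Merlet \cite[Lemma 2.1 and Remark 2.2(3)]{GM}. They showed that completeness with respect to \(\NN\) can replace compactness, and that any auxiliary norm with a superlinear bound can replace the flat norm. For integral currents they still draw this bound from the isoperimetric inequality, and they find the components by studying a min-max quantity over all countable decompositions.

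The purpose of this note is to prove \((\rm i)\) without filling inequalities and without optimising over decompositions. The proof (see Theorem \ref{thm:decomp}) takes about a page, is carried out in the given space, and rests on two observations.

First, it is enough to estimate the action of \(T\) on one test form \(f\,\d\pi_1\wedge\dots\wedge\d\pi_k\) at a time. Such a form comes with a map \(\pi\) into \(\R^k\), which sends the restriction of \(T\) to almost every superlevel set of \(f\) to an integer-valued \(\BV\) function. The Sobolev inequality for these functions gives \(\W\leq\NN^{1+1/k}\), where \(\W\) is a norm defined by duality with test forms. Second, the inequality \(\W\geq\lambda\NN\) is inherited by at least one of the two parts of any splitting. Hence a non-zero current that is minimal with this property is indecomposable.

Several ingredients are borrowed. The use of completeness and of an auxiliary norm is as in \cite{GM}. The minimal current is produced by the usual iteration behind Ekeland's principle \cite{ekeland}. The final step, in which large components are removed one after another, is that of \cite[Section 4]{BDP}. Studying currents through their \(\BV\) projections is a familiar device: see \cite[Section 7]{AK}, and Del Nin's recent proofs of boundary rectifiability and compactness \cite{delnin}.

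Concerning \((\rm ii)\) (see Corollary \ref{cor:one}), the proof in \cite{BDP} starts from an approximation lemma of Ambrosio and Wenger \cite{AW}, which in turn relies on the Euclidean structure theorem, and passes to the limit in infinitely many curves at once. We also use approximation and the Arzel\`a--Ascoli theorem. However, the bound on \(\W\) provides the approximation directly, and only one curve has to be followed to the limit.

\subsubsection*{Structure of the paper}
Section \ref{sec:prelim} lists the basic facts we use. Section \ref{sec:decomp} contains the whole proof of \((\rm i)\), and Section \ref{sec:one} deals with \((\rm ii)\). No result of \cite{BDP} or \cite{GM} is used.

\section{Background on metric currents}\label{sec:prelim}
Throughout, \((\X,\sfd)\) is a complete metric space and \(k\geq1\); for \(k=0\) see Remark \ref{rmk:final}. We keep the convention of \cite{AK,BDP} that all cardinalities are Ulam numbers, so that finite Borel measures on complete metric spaces are tight.

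\subsection{Integral currents}
Currents are understood in the sense of \cite{AK}. A \(k\)-current \(T\) acts multilinearly on tuples \((f,\pi)=(f,\pi_1,\dots,\pi_k)\) of Lipschitz functions, with \(f\) bounded. Its \textbf{mass measure} \(\|T\|\) is the least finite Borel measure such that
\[
|T(f,\pi)|\leq\prod_{i=1}^k\Lip(\pi_i)\int|f|\,\d\|T\|.
\]
In particular, \(T(\cdot,\pi)\) is integration against a finite signed measure, which gives a meaning to the restriction \(T\llcorner E\) to a Borel set. One has \(\|T\llcorner E\|=\|T\|\llcorner E\). We write \(\M(T)\coloneqq\|T\|(\X)\) and \(\spt(T)\coloneqq\spt\|T\|\). The mass is lower semicontinuous under weak (that is, pointwise) convergence. Pushforwards by \(1\)-Lipschitz maps commute with the boundary operator \(\partial\) and do not increase the mass; those by isometric embeddings preserve it. The current \(T\) is \textbf{normal} if \(\partial T\) is a current too. Normal currents form a Banach space with norm \(\NN(T)\coloneqq\M(T)+\M(\partial T)\).

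A function \(\theta\in L^1(\R^k)\) induces the current \(\cur{\theta}(f,\pi)\coloneqq\int\theta f\det(\nabla\pi)\,\d\mathcal L^k\), whose mass is \(\|\theta\|_{L^1}\). A \(k\)-current \(T\) is \textbf{rectifiable} if \(\|T\|\ll\mathcal H^k\) and \(\|T\|\) is concentrated on a countably \(\mathcal H^k\)-rectifiable set. It is \textbf{integer-rectifiable} if, moreover, for every Lipschitz map \(\varphi\colon\X\to\R^k\) and every open set \(\Omega\subseteq\X\),
\begin{equation}\label{eq:integer}
\varphi_\#(T\llcorner\Omega)=\cur{\theta},\quad\text{ for some }\theta\in L^1(\R^k;\Z).
\end{equation}
The normal integer-rectifiable currents are called \textbf{integral}, and they form a group \(\I_k(\X)\).

This group is complete with respect to \(\NN\). Indeed, let \(T_n\in\I_k(\X)\) converge in this norm to a normal current \(T\). Then \(\|T_n\|(E)\to\|T\|(E)\) for all Borel sets \(E\), so \(T\) is rectifiable. The densities of \(\varphi_\#(T_n\llcorner\Omega)\) form a Cauchy sequence in \(L^1(\R^k;\Z)\), so \(T\) satisfies \eqref{eq:integer}.

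\begin{definition}[Parts and indecomposability]
Given \(S,T\in\I_k(\X)\), we call \(S\) a \textbf{part} of \(T\), and write \(S\preceq T\), if \(\NN(T)=\NN(S)+\NN(T-S)\). The current \(T\) is \textbf{indecomposable} if its only parts are \(0\) and \(T\).
\end{definition}
The relation \(\preceq\) is transitive, since \(A\preceq S\preceq T\) implies
\[
\NN(T)\leq\NN(A)+\NN(T-A)\leq\NN(A)+\NN(S-A)+\NN(T-S)=\NN(T).
\]

\subsection{Two classical inequalities}
The first is the \textbf{slicing inequality} \cite[Theorem 5.6]{AK}. Let \(T\in\I_k(\X)\) and let \(f\colon\X\to\R\) be \(1\)-Lipschitz. Then \(T\llcorner\{f>t\}\) is normal, hence integral, for a.e.\ \(t\). The slices \(\langle T,f,t\rangle\coloneqq(\partial T)\llcorner\{f>t\}-\partial(T\llcorner\{f>t\})\) satisfy
\begin{equation}\label{eq:slicing}
\int_a^b\M(\langle T,f,t\rangle)\,\d t\leq\|T\|(\{a<f<b\}),\quad\text{ whenever }a<b.
\end{equation}
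This is an elementary property of all normal currents: the Leibniz rule bounds the integrand by the derivative of the monotone function \(t\mapsto\|T\|(\{f\leq t\})\).

The second is the \textbf{Sobolev inequality} in \(\R^k\). If \(\cur{\theta}\) is normal, then \(\theta\in\BV(\R^k)\) and \(|D\theta|=\|\partial\cur{\theta}\|\), see \cite[Theorem 3.7]{AK}. Therefore
\begin{equation}\label{eq:sobolev}
\|\theta\|_{L^{k/(k-1)}}\leq|D\theta|(\R^k)=\M(\partial\cur{\theta}),
\end{equation}
where the exponent is \(\infty\) if \(k=1\). We refer to \cite[Theorem 3.47]{AFP}, and to \cite[4.5.9(31)]{federer} for the optimal constant, which is smaller than \(1\). Any constant would serve our purposes.

\section{Decomposition of integral currents}\label{sec:decomp}
We call \((f,\pi)\) \textbf{admissible} if \(f\colon\X\to[0,1]\) and \(\pi\colon\X\to\R^k\) are \(1\)-Lipschitz, and we set
\[
\W(T)\coloneqq\sup\big\{|T(f,\pi)|\,:\,(f,\pi)\text{ is admissible}\big\}.
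\]
Clearly \(\W\) is a seminorm on \(k\)-currents and \(\W\leq\M\). Writing \(f=f^+-f^-\) and rescaling, we see that \(\W\) is a norm and that convergence in \(\W\) implies weak convergence.

\begin{lemma}[Superlinear estimate]\label{lem:super}
Every \(T\in\I_k(\X)\) satisfies \(\W(T)\leq\NN(T)^{1+1/k}\).
\end{lemma}
\begin{proof}
Let \((f,\pi)\) be admissible and put \(T_t\coloneqq T\llcorner\{f>t\}\). By \eqref{eq:integer} we have \(\pi_\#T_t=\cur{\theta_t}\) with \(\theta_t\) integer-valued, whence
\[
\mathcal L^k(\{\theta_t\neq0\})\leq\|\theta_t\|_{L^1}\leq\M(T).
\]
For a.e.\ \(t\) the current \(T_t\) is normal, so H\"older's inequality and \eqref{eq:sobolev} give
\[
|T_t(1,\pi)|=\bigg|\int\theta_t\,\d\mathcal L^k\bigg|
\leq\M(T)^{1/k}\,\M(\partial T_t)
\leq\M(T)^{1/k}\big(\M(\partial T)+\M(\langle T,f,t\rangle)\big).
\]
By Fubini's theorem, \(T(f,\pi)=\int_0^1T_t(1,\pi)\,\d t\). Thus \eqref{eq:slicing} yields \(|T(f,\pi)|\leq\M(T)^{1/k}\,\NN(T)\).
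\end{proof}

\begin{lemma}[A large indecomposable part]\label{lem:part}
Every non-zero \(T\in\I_k(\X)\) has a non-zero indecomposable part \(S\) such that \(\W(T)\leq\NN(T)\,\NN(S)^{1/k}\).
\end{lemma}
\begin{proof}
Put \(\lambda\coloneqq\W(T)/\NN(T)>0\) and
\[
\F\coloneqq\big\{A\in\I_k(\X)\setminus\{0\}\,:\,\W(A)\geq\lambda\,\NN(A)\big\}.
\]
Then \(T\in\F\). By Lemma \ref{lem:super}, every \(A\in\F\) satisfies \(\NN(A)^{1/k}\geq\lambda\). Hence \(\F\) is closed with respect to \(\NN\), and it suffices to find an indecomposable part of \(T\) in \(\F\).

\step{1}{A minimal element.}
Let \(S_0\coloneqq T\). Given \(S_n\), choose a part \(S_{n+1}\in\F\) of \(S_n\) with
\[
\NN(S_{n+1})\leq\inf\big\{\NN(A)\,:\,A\in\F,\ A\preceq S_n\big\}+2^{-n}.
\]
For \(m\geq n\) we have \(\NN(S_n-S_m)=\NN(S_n)-\NN(S_m)\), so \((S_n)_n\) is a Cauchy sequence. Its limit \(S\) belongs to \(\F\) and is a part of every \(S_n\). If \(A\in\F\) is a part of \(S\), then \(\NN(S)\leq\NN(S_{n+1})\leq\NN(A)+2^{-n}\) for all \(n\), which forces \(A=S\).

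\step{2}{Indecomposability.}
Suppose that \(S\) has a part \(A\neq0,S\). By \textsc{Step 1}, neither of the non-zero parts \(A\) and \(S-A\) belongs to \(\F\). Therefore
\[
\W(S)\leq\W(A)+\W(S-A)<\lambda\,\NN(A)+\lambda\,\NN(S-A)=\lambda\,\NN(S),
\]
contradicting \(S\in\F\).
\end{proof}

\begin{theorem}[Decomposition theorem {\cite[Theorem 3.2]{BDP}}]\label{thm:decomp}
Let \((\X,\sfd)\) be a complete metric space and \(T\in\I_k(\X)\). Then there are at most countably many non-zero indecomposable currents \(T_i\in\I_k(\X)\) such that
\[
T=\sum_iT_i,\qquad\NN(T)=\sum_i\NN(T_i).
\]
The first series converges with respect to \(\NN\), and in particular weakly.
\end{theorem}
\begin{proof}
Let \(R_0\coloneqq T\). As long as \(R_n\neq0\), let \(T_n\) be a part of \(R_n\) given by Lemma \ref{lem:part}, and set \(R_{n+1}\coloneqq R_n-T_n\). By induction,
\begin{equation}\label{eq:partial}
T=R_n+\sum_{i<n}T_i,\qquad\NN(T)=\NN(R_n)+\sum_{i<n}\NN(T_i).
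\end{equation}
If some \(R_n\) vanishes, we are done. Otherwise, since \(\sum_i\NN(T_i)\leq\NN(T)\), the currents \(R_n\) converge with respect to \(\NN\) to some \(R\), and
\[
\W(R)=\lim_{n\to\infty}\W(R_n)\leq\lim_{n\to\infty}\NN(T)\,\NN(T_n)^{1/k}=0.
\]
Hence \(R=0\), and we conclude by letting \(n\to\infty\) in \eqref{eq:partial}.
\end{proof}

\begin{remark}\label{rmk:final}{\rm We add two comments.
\begin{itemize}
\item[\((\rm i)\)] For \(k=0\), where \(\NN=\M\), the theorem is immediate: an integral \(0\)-current is a finite sum of currents \(\pm\delta_x\) without cancellations \cite[Theorem 4.3]{AK}.
\item[\((\rm ii)\)] Lemma \ref{lem:super} is weaker than the flat norm estimate of \cite{BDP}, as it does not produce any \((k+1)\)-dimensional filling. This is why it needs no geometric information on \(\X\).\fr
\end{itemize}
}\end{remark}

\section{Indecomposable integral \texorpdfstring{\(1\)}{1}-currents}\label{sec:one}
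We now apply Lemma \ref{lem:super} to the case \(k=1\), where it reads \(\W\leq\NN^2\).

\subsection{Curves, boundaries and matchings}
A Lipschitz curve \(\gamma\colon[a,b]\to\X\) induces the integral current
\[
\cur{\gamma}(f,\pi)\coloneqq\int_a^b(f\circ\gamma)\,(\pi\circ\gamma)'\,\d t.
\]
Its boundary is \(\delta_{\gamma(b)}-\delta_{\gamma(a)}\) and its mass is at most the length \(\ell(\gamma)\), so that
\[
\NN(\cur{\gamma})\leq\LL(\gamma)\coloneqq\ell(\gamma)+\M(\partial\cur{\gamma}).
\]
The current \(\cur{\gamma}\) is additive under concatenation and unchanged by constant-speed reparametrisation. If equi-Lipschitz curves \(\gamma_n\) converge uniformly to \(\gamma\), then \((\pi\circ\gamma_n)'\to(\pi\circ\gamma)'\) weakly\(^*\) in \(L^\infty\), and so \(\cur{\gamma_n}\to\cur{\gamma}\) weakly. We call \(\gamma\) \textbf{simple} if it is injective or an injective loop, the latter meaning that \(\gamma(a)=\gamma(b)\) and \(\gamma\) is injective on \([a,b)\).

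The boundary of any \(T\in\I_1(\X)\) has the form
\begin{equation}\label{eq:bdry}
\partial T=\sum_{i=1}^m(\delta_{y_i}-\delta_{x_i}),\quad\text{ with }m\geq0\text{ and }x_i,y_i\in\spt(T).
\end{equation}
This well-known fact can be checked directly. Let \(\Omega\subsetneq\X\) be open and \(f\coloneqq\sfd(\cdot,\X\setminus\Omega)\). Then \(f_\#T=\cur{\theta}\) with \(\theta\in\BV(\R;\Z)\), so the signed measure \(\partial T\) satisfies \(\partial T(\Omega)=-D\theta((0,\infty))\in\Z\). Also, \(\partial T(\X)=T(1,1)=0\). By regularity, \(\partial T\) and its total variation are integer-valued on Borel sets. Hence \(\spt(\partial T)\), which is contained in \(\spt(T)\), is finite, and \eqref{eq:bdry} follows.

We shall also use the duality formula for the assignment problem:
\begin{equation}\label{eq:matching}
\min_\tau\sum_{i=1}^m\sfd(x_i,y_{\tau(i)})=\sup_u\sum_{i=1}^m\big(u(y_i)-u(x_i)\big),
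\end{equation}
where \(\tau\) ranges over permutations and \(u\) over bounded \(1\)-Lipschitz functions. It is the Kantorovich--Rubinstein theorem on a finite set, combined with Birkhoff's theorem on doubly stochastic matrices; see \cite[Introduction and Theorem 1.14]{villani}.

\subsection{Representation by simple curves}
Polygonal approximation is a standard route to structure theorems for \(1\)-currents, see \cite{PS}. For the use of Kantorovich--Rubinstein duality to fill their boundaries, compare \cite{AB}.

\begin{lemma}[Polygonal approximation]\label{lem:poly}
Let \(\Y\) be a Banach space, let \(T\in\I_1(\Y)\) have compact support \(K\), and let \(\eps>0\). Then there are finitely many polygonal curves \(\sigma_i\), with vertices in \(K\) and edges of length at most \(\eps\), such that
\[
\W\Big(T-\sum_i\cur{\sigma_i}\Big)\leq4\eps\,\M(T),\qquad\sum_i\LL(\sigma_i)\leq\NN(T).
\]
\end{lemma}
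\begin{proof}
As \(\|T\|\) has no atoms, we can cover \(K\) by finitely many balls \(B_{r_j}(z_j)\) with \(\|T\|(B_{2r_j}(z_j))\leq\eps\). Put \(R_0\coloneqq T\), and successively choose \(s_j\in(r_j,2r_j)\) so that \(R_j\coloneqq R_{j-1}\llcorner\{\sfd(z_j,\cdot)>s_j\}\) is integral. The integral currents \(T_j\coloneqq R_{j-1}-R_j\) are the restrictions of \(T\) to disjoint sets covering \(K\). Thus
\[
T=\sum_jT_j,\qquad\M(T)=\sum_j\M(T_j),\qquad\M(T_j)\leq\eps.
\]
Write \(\partial T_j\) as in \eqref{eq:bdry}. The right-hand side of \eqref{eq:matching} is then \(\sup_uT_j(1,u)\leq\M(T_j)\). So there is a finite sum \(P_j\) of oriented segments, with endpoints in \(K\) and total length at most \(\M(T_j)\), such that \(\partial P_j=\partial T_j\). By Lemma \ref{lem:super},
\[
\W\Big(T-\sum_jP_j\Big)\leq\sum_j\NN(T_j-P_j)^2\leq\sum_j4\,\M(T_j)^2\leq4\eps\,\M(T).
\]
Now list all these segments. Whenever a curve in the list ends where another one starts, replace the two by their concatenation. This stops after finitely many steps. The resulting curves \(\sigma_i\) have total length at most \(\M(T)\), and no cancellation occurs in \(\sum_i\partial\cur{\sigma_i}=\partial T\). Hence \(\sum_i\LL(\sigma_i)\leq\NN(T)\).
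\end{proof}

\begin{theorem}[Indecomposable implies simple]\label{thm:simple}
Let \((\X,\sfd)\) be a complete metric space and let \(T\in\I_1(\X)\) be non-zero and indecomposable. Then \(T=\cur{\gamma}\) for a simple Lipschitz curve \(\gamma\) in \(\X\).
\end{theorem}
\begin{proof}
We find a curve which is a non-zero part of \(T\), and then check that it is simple.

\step{1}{The support is compact.}
We use a standard density argument, cf.\ \cite{wenger2}. Since \(\|T\|\) has no atoms, \(K\coloneqq\spt(T)\) contains two distinct points; call their distance \(3\rho\). Let \(x\in K\), \(f\coloneqq\sfd(x,\cdot)\) and \(0<t<\rho\). Then \(T\llcorner\{f>t\}\) is neither \(0\) nor \(T\). If it is integral and \(\langle T,f,t\rangle=0\), then it is a part of \(T\), which is impossible. In view of \eqref{eq:bdry}, we get \(\M(\langle T,f,t\rangle)\geq1\) for a.e.\ \(t\in(0,\rho)\). By \eqref{eq:slicing}, \(\|T\|(B_r(x))\geq r\) for all \(x\in K\) and \(0<r\leq\rho\). Thus the closed set \(K\) is totally bounded, hence compact.

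\step{2}{Selection of one polygon.}
Embed \(\X\) isometrically into a Banach space \(\Y\) by the Kuratowski map. Fix an admissible \(\omega=(f,\pi)\) on \(\Y\) with \(T(\omega)>0\), and put \(\lambda\coloneqq T(\omega)/(2\NN(T))\). Let \(P_\eps\coloneqq\sum_i\cur{\sigma_i}\) be given by Lemma \ref{lem:poly}. For small \(\eps\) we have
\[
P_\eps(\omega)>\lambda\,\NN(T)\geq\lambda\sum_i\LL(\sigma_i).
\]
So one of the curves \(\sigma_i\), which we call \(\gamma_\eps\), satisfies \(\lambda\,\LL(\gamma_\eps)<\cur{\gamma_\eps}(\omega)\). By Lemma \ref{lem:super} the last quantity is at most \(\LL(\gamma_\eps)^2\), whence \(\LL(\gamma_\eps)>\lambda\). We obtain
\begin{equation}\label{eq:selected}
\cur{\gamma_\eps}(\omega)\geq\lambda^2,\qquad
\LL(\gamma_\eps)+\NN\big(P_\eps-\cur{\gamma_\eps}\big)\leq\sum_i\LL(\sigma_i)\leq\NN(T).
\end{equation}

\step{3}{Passage to the limit.}
Parametrised on \([0,1]\) with constant speed, the curves \(\gamma_\eps\) are \(\NN(T)\)-Lipschitz. They lie in the closed convex hull of \(K\), which is compact. By the Arzel\`a--Ascoli theorem, along a sequence \(\eps\to0\) they converge uniformly to a Lipschitz curve \(\gamma\). Since \(\gamma_\eps\) stays within distance \(\eps\) of \(K\), the curve \(\gamma\) lies in \(K\subseteq\X\). As \(P_\eps\to T\) weakly, \eqref{eq:selected} and the lower semicontinuity of length and mass give
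\[
\cur{\gamma}\neq0,\qquad\LL(\gamma)+\NN\big(T-\cur{\gamma}\big)\leq\NN(T).
\]
These masses are the same in \(\X\) and in \(\Y\). Hence \(\cur{\gamma}\) is a non-zero part of \(T\) in \(\I_1(\X)\), so \(T=\cur{\gamma}\). The last inequality then shows that \(\ell(\gamma)=\M(T)\).

\step{4}{Injectivity.}
We argue as in \cite[Lemma 5.1]{BDP}. Parametrise \(\gamma\) by arc-length on \([0,\M(T)]\). If it is not simple, then \(\gamma(s)=\gamma(t)\) for some \(s,t\) with \(0<t-s<\M(T)\). The current \(A\coloneqq\cur{\gamma|_{[s,t]}}\) satisfies
\[
\partial A=0,\qquad\M(A)\leq t-s,\qquad\M(T-A)\leq\M(T)-(t-s).
\]
By the triangle inequality both bounds are equalities. So \(A\) is a part of \(T\) other than \(0\) and \(T\), a contradiction.
\end{proof}

\begin{corollary}[Structure of integral \(1\)-currents {\cite[Theorem 5.3 and Corollary 5.6]{BDP}}]\label{cor:one}
Let \((\X,\sfd)\) be a complete metric space and \(T\in\I_1(\X)\). Then there are at most countably many simple Lipschitz curves \(\gamma_i\) in \(\X\) such that
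\begin{equation}\label{eq:curves}
T=\sum_i\cur{\gamma_i},\qquad\NN(T)=\sum_i\NN(\cur{\gamma_i}).
\end{equation}
Moreover, a non-zero \(T\) is indecomposable if and only if it is induced by a simple Lipschitz curve.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:decomp} and \ref{thm:simple}, it only remains to show that \(T=\cur{\gamma}\) is indecomposable when \(\gamma\) is simple. We reproduce the argument of \cite[Lemma 5.4]{BDP}. It uses the standard fact that the mass measure of a simple curve is the restriction of \(\mathcal H^1\) to its image (see \cite[Section 9]{AK}).

Decompose \(T\) as in \eqref{eq:curves}, with each \(\cur{\gamma_i}\) non-zero and indecomposable. The inequalities \(\|T\|\leq\sum_i\|\cur{\gamma_i}\|\) and \(\|\partial T\|\leq\sum_i\|\partial\cur{\gamma_i}\|\) must then be equalities. In particular, the image \(\Gamma_i\) of \(\gamma_i\) is contained in the image \(\Gamma\) of \(\gamma\). If \(\gamma\) is a loop, then every \(\Gamma_i\) is a topological circle inside the topological circle \(\Gamma\). Otherwise, some \(\gamma_i\) joins the two endpoints of the arc \(\Gamma\). In both cases \(\Gamma_i=\Gamma\) for some \(i\). This term carries all the mass of \(T\), so it is the only one, and \(T\) is indecomposable.
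\end{proof}

\end{document}
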